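\documentclass{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{mdframed}
\usepackage{algorithm}
\usepackage{algorithmic}
\usepackage{hyperref}

\newtheorem{problem}{Problem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newtheorem*{restated}{Theorem \ref{thm:main}}

\newcommand{\tr}{\mathrm{tr}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}

\title{Dynamic Trace Estimation, One Sign at a Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the high probability guarantee for DeltaShift, the algorithm of Dharangutte and Musco for tracking the trace of a slowly changing matrix from matrix-vector products. Existing proofs import the Hanson--Wright inequality. We replace it with a one-paragraph induction: averaging out one random sign from a quadratic form leaves a bound in terms of a smaller quadratic form, and the potential $\tr(B)+2\|B\|_F^2$ does not increase along the way. Beyond the inequalities of Jensen and Markov, the only analytic input is $\cosh u\le e^{u^2/2}$. The proof applies to the unmodified algorithm and to arbitrary square matrices, keeps the logarithmic dependence on the failure probability, and has explicit constants.
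\end{abstract}

\section{Introduction}
\label{sec:intro}

Many matrices are cheap to apply to a vector but expensive to write down. Two examples are the Hessian of a neural network's loss \cite{Pearlmutter} and the cube of a graph's adjacency matrix, whose trace counts triangles \cite{Avron}. \emph{Implicit trace estimation} asks for an approximation to the trace of such a matrix $A\in\R^{n\times n}$ from a small number of products $Ax$.

\subsection{Static Trace Estimation}

For a single matrix, the standard method is Hutchinson's estimator \cite{Girard,Hutchinson}, which averages $g^TAg$ over independent random sign vectors $g$. A variance calculation shows that $O(1/(\delta\epsilon^2))$ vectors give error at most $\epsilon\|A\|_F$ with probability $1-\delta$. Replacing $1/\delta$ by $\log(1/\delta)$ takes more work, because the terms of a quadratic form are dependent. This step is usually delegated to the Hanson--Wright inequality \cite{HW,RV}.

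\subsection{Dynamic Trace Estimation}

When the matrix drifts over time, as a Hessian does during training, earlier estimates can be reused. Dharangutte and Musco \cite{DM} formalized the task as follows.

\begin{mdframed}
\begin{problem}[Dynamic trace estimation \cite{DM}]
\label{prob:dyn}
A fixed sequence $A_1,\ldots,A_m\in\R^{n\times n}$ arrives in order and can be accessed only through matrix-vector products. It is promised that
\begin{align*}
1.\quad&\|A_j\|_F\le 1 \text{ for } 1\le j\le m, &
2.\quad&\|A_j-A_{j-1}\|_F\le\alpha \text{ for } 2\le j\le m.
\end{align*}
Output $t_1,\ldots,t_m$ with $\Pr\left[|t_j-\tr(A_j)|\ge\epsilon\right]\le\delta$ for every $j$.
\end{problem}
\end{mdframed}

Starting afresh at every step costs $O(m\log(1/\delta)/\epsilon^2)$ products. The main theorem of \cite{DM} says that, after the first step, their DeltaShift algorithm needs only an $O(\alpha)$ fraction of this.

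\subsection{Main Result}

Our contribution is a simpler proof of that theorem, which we obtain in the following explicit form.

\begin{theorem}[cf.\ {\cite[Theorem 1.1]{DM}}]
\label{thm:main}
Let $\epsilon,\delta,\alpha\in(0,1)$. DeltaShift (Algorithm \ref{alg:ds}) solves Problem \ref{prob:dyn} when run with $\gamma=\alpha$ and any integers
\[
\ell_0\ge\frac{10\log(2/\delta)}{\epsilon^2},\qquad
\ell\ge\frac{32\,\alpha\log(2/\delta)}{\epsilon^2}.
\]
It makes $2(m-1)\ell+\ell_0$ matrix-vector multiplications.
\end{theorem}

With the smallest admissible $\ell_0$ and $\ell$, this is the bound
\begin{equation}
\label{eq:cost}
O\left(m\cdot\frac{\alpha\log(1/\delta)}{\epsilon^2}+\frac{\log(1/\delta)}{\epsilon^2}\right)
\end{equation}
of \cite{DM}, under two conventions that are also implicit there. First, $\log(1/\delta)$ stands for $\log(2/\delta)$; the two agree up to a factor of $2$ when $\delta\le 1/2$. Second, sample sizes are rounded up, which adds at most $2m$ products, a term pointed out in \cite{GKS}. Section \ref{sec:lower} shows that the statement is false if either convention is dropped.

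The proof rests on one observation. If we average $\exp(g^TBg)$ over a single sign and apply $\cosh u\le e^{u^2/2}$, the new exponent is again a quadratic form in the remaining signs. Its mean is slightly larger. However, a row and a column have been deleted, and for small $B$ the resulting drop in $2\|B\|_F^2$ pays for the increase. This gives an exponential moment bound for one sample (Lemma \ref{lem:key}). We then follow the exponential moment of DeltaShift's error, at one fixed parameter for each tail, from one time step to the next. The whole argument is in Section \ref{sec:main}.

\subsection{Related Work}

\textbf{Dynamic estimation.}
The algorithm, the bound on its damped differences, and the plan of inducting over time are from \cite{DM}. The high probability proof there propagates a pair of sub-exponential parameters. It uses a composition rule, a two-regime tail bound, and the moment generating function estimate from Rudelson and Vershynin's proof of Hanson--Wright \cite{RV}. Gokhale, Khodak, and Silwal \cite{GKS} give a compact version of this induction that covers varying step sizes and other estimators. For traces, they import the same estimate. Woodruff, Zhang, and Zhang \cite{WZZ} analyze a different, tree-based algorithm and prove unconditional lower bounds.

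\medskip\noindent\textbf{Quadratic forms.}
Most of the work behind these analyses of DeltaShift lies in the imported estimate. It has been proved by decoupling and Gaussian comparison (\cite{RV}; see also Lata{\l}a's argument in the appendix of \cite{BM}) and by logarithmic Sobolev inequalities \cite{CK}. Hypercontractivity has also been used to analyze Hutchinson's estimator \cite{Skorski}. The simplest earlier proofs that we know of compare to Gaussians directly, either by the folklore device of conditioning a Gaussian vector on its signs, or by exchanging one coordinate at a time, as Ziemann does \cite{Ziemann}. They then diagonalize the matrix, invoke rotational invariance, evaluate the $\chi^2$ moment generating function, and estimate its logarithm.

Ziemann's proof is the closest to ours, and our first inequality is the same as his. He goes on to linearize the resulting square with a new Gaussian variable. We absorb the square into the matrix, after which neither the comparison nor any of the four subsequent steps is needed. Eliminating one sign at a time is also a known way to compute bounds on Ising partition functions; see, e.g., \cite{NNB}. Up to constants, the statement of Lemma \ref{lem:key} is a special case of Hanson--Wright. What we believe to be new is the potential argument that closes the induction.

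\section{Preliminaries}
\label{sec:prelims}

\textbf{Notation.}
We write $\|b\|$ for the Euclidean norm of a vector, and $\|B\|_F$ and $\|B\|_2$ for the Frobenius and spectral norms of a matrix. Note that $\tr(bb^T)=\|bb^T\|_F=\|b\|^2$. Logarithms are natural. A \emph{sign vector} is a uniformly random element of $\{-1,1\}^n$.

\medskip\noindent\textbf{Hutchinson's Estimator.}
For $M\in\R^{n\times n}$ and independent sign vectors $g_1,\ldots,g_k$, let
\[
h_k(M)=\frac1k\sum_{i=1}^k g_i^TMg_i .
\]
Every call to $h_k$ draws fresh vectors. We assume no concentration results for this estimator, only the following bound for a single sign.

\begin{fact}
\label{fact:cosh}
If $s$ is uniform on $\{-1,1\}$ and $u\in\R$, then $\E[e^{su}]=\cosh u\le e^{u^2/2}$.
\end{fact}

To see this, compare the two power series term by term, using $(2k)!\ge 2^kk!$.

\section{Main Algorithmic Result}
\label{sec:main}

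DeltaShift shrinks its previous estimate by a factor $1-\gamma$ and estimates the remainder of the trace with Hutchinson's method. Each product with the damped difference $\widehat\Delta_j$ costs one product with $A_j$ and one with $A_{j-1}$, which gives the count in Theorem \ref{thm:main}. It remains to prove accuracy.

\begin{algorithm}[ht]
\caption{DeltaShift \cite{DM}}
\label{alg:ds}
\textbf{Input}: Matrix-vector oracles for $A_1,\ldots,A_m$, sample sizes $\ell_0,\ell\ge1$, damping $\gamma\in[0,1]$.\\
\textbf{Output}: Trace estimates $t_1,\ldots,t_m$.
\begin{algorithmic}
\STATE $t_1\gets h_{\ell_0}(A_1)$
\FOR{$j\gets2$ \textbf{to} $m$}
\STATE $t_j\gets(1-\gamma)t_{j-1}+h_\ell(\widehat\Delta_j)$, where $\widehat\Delta_j=A_j-(1-\gamma)A_{j-1}$
\ENDFOR
\end{algorithmic}
\end{algorithm}

A tempting shortcut is to bound the variance of $t_j$ and apply Chebyshev's inequality. This loses the logarithmic dependence on $1/\delta$, and restoring it with a median of independent runs changes the algorithm. We therefore bound exponential moments directly.

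\subsection{Our Approach}

We begin with a single sample.

\begin{lemma}
\label{lem:key}
If $B\in\R^{n\times n}$ has $\|B\|_F\le1/5$ and $g$ is a sign vector, then
\[
\E\exp(g^TBg)\le\exp\left(\tr(B)+2\|B\|_F^2\right).
\]
\end{lemma}

\begin{proof}
We induct on $n$. For $n=1$ we have $g^TBg=\tr(B)$, so let $n>1$. We may assume that $B$ is symmetric, since passing to $(B+B^T)/2$ preserves the quadratic form and the trace and does not increase the norm. Write
\[
B=\begin{pmatrix}a&b^T\\ b&C\end{pmatrix},\qquad
g=\begin{pmatrix}s\\ x\end{pmatrix},\qquad
B'=C+2bb^T,
\]
where $a$ and $s$ are scalars. Then $g^TBg=a+x^TCx+2s\,b^Tx$. Averaging over $s$ with Fact \ref{fact:cosh},
\begin{equation}
\label{eq:eliminate}
\E_s\exp(g^TBg)\le\exp\left(a+x^TCx+2(b^Tx)^2\right)=\exp\left(a+x^TB'x\right).
\end{equation}
Since $\|C\|_F+\|b\|^2\le\frac15+\frac1{25}<\frac14$ and $\|B\|_F^2=a^2+2\|b\|^2+\|C\|_F^2$, we have
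\begin{equation}
\label{eq:drop}
\|B'\|_F^2\le\left(\|C\|_F+2\|b\|^2\right)^2\le\|C\|_F^2+\|b\|^2\le\|B\|_F^2-\|b\|^2 .
\end{equation}
In particular, the inductive hypothesis applies to $B'$. As $a+\tr(B')=\tr(B)+2\|b\|^2$, we conclude from \eqref{eq:eliminate} and \eqref{eq:drop} that
\[
\E\exp(g^TBg)\le\exp\left(a+\tr(B')+2\|B'\|_F^2\right)\le\exp\left(\tr(B)+2\|B\|_F^2\right).\qedhere
\]
\end{proof}

\subsection{Analysis of DeltaShift}

Apply Lemma \ref{lem:key} with $B=\lambda M/k$ to each of the $k$ independent samples in $h_k(M)$ and multiply. For any real $\lambda$, this gives
\begin{equation}
\label{eq:hutch}
\E\exp\big(\lambda(h_k(M)-\tr(M))\big)\le\exp\left(\frac{2\lambda^2\|M\|_F^2}{k}\right)
\qquad\text{whenever}\quad\frac{|\lambda|\,\|M\|_F}{k}\le\frac15 .
\end{equation}

\begin{restated}[Accuracy, restated]
Let $\epsilon,\delta,\alpha\in(0,1)$ and $L=\log(2/\delta)$. If $\gamma=\alpha$, $\ell_0\ge10L/\epsilon^2$, and $\ell\ge32\alpha L/\epsilon^2$, then Algorithm \ref{alg:ds} solves Problem \ref{prob:dyn}.
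\end{restated}

\begin{proof}
Let $X_j=t_j-\tr(A_j)$, and fix $\lambda$ to be either $2L/\epsilon$ or $-2L/\epsilon$. We show by induction that
\begin{equation}
\label{eq:invariant}
\E[e^{\lambda X_j}]\le e^{L}\qquad\text{for all } j.
\end{equation}
For $j=1$ this follows from \eqref{eq:hutch}, because $\|A_1\|_F\le1$, $|\lambda|/\ell_0\le\epsilon/5$, and $2\lambda^2/\ell_0\le L$.

For $j>1$, linearity of the trace gives $X_j=(1-\alpha)X_{j-1}+Y_j$, where $Y_j=h_\ell(\widehat\Delta_j)-\tr(\widehat\Delta_j)$ is independent of $X_{j-1}$. Moreover,
\[
\|\widehat\Delta_j\|_F\le\|A_j-A_{j-1}\|_F+\alpha\|A_{j-1}\|_F\le2\alpha .
\]
Since $|\lambda|\cdot2\alpha/\ell\le\epsilon/8$ and $2\lambda^2(2\alpha)^2/\ell\le\alpha L$, \eqref{eq:hutch} gives $\E[e^{\lambda Y_j}]\le e^{\alpha L}$. By independence and Jensen's inequality for the concave function $z\mapsto z^{1-\alpha}$,
\[
\E[e^{\lambda X_j}]\le\left(\E[e^{\lambda X_{j-1}}]\right)^{1-\alpha}\E[e^{\lambda Y_j}]\le e^{(1-\alpha)L}e^{\alpha L}=e^L .
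\]
This establishes \eqref{eq:invariant}. Markov's inequality now gives $\Pr[\lambda X_j\ge2L]\le e^{-L}=\delta/2$. Adding the bounds for the two values of $\lambda$ yields $\Pr[|X_j|\ge\epsilon]\le\delta$.
\end{proof}

\section{Improvements and Lower Bound}
\label{sec:other}

The proof of Theorem \ref{thm:main} is complete and uses nothing from this section. Here we justify the conventions attached to \eqref{eq:cost}, and then show that the induction in Lemma \ref{lem:key} works under a weaker hypothesis.

\subsection{Lower Bound}
\label{sec:lower}

If $\log(1/\delta)$ were read literally, then taking $\delta$ close to $1$ would allow $\ell_0=1$. But when the only nonzero entry of $A_1$ is an off-diagonal $1$, a single sample always has error of magnitude $1>\epsilon$. As for rounding, its $O(m)$ cost is absorbed by \eqref{eq:cost} whenever $\alpha\log(2/\delta)\ge\epsilon^2$. For smaller $\alpha$, no algorithm can avoid it in high dimension.

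\begin{claim}
If $\delta<1/2$ and $n\ge4\epsilon^2/\alpha^2$, then every algorithm for Problem \ref{prob:dyn} makes at least $(1-2\delta)m$ multiplications in expectation on some input.
\end{claim}

\begin{proof}
Let $A_j=r_j\alpha I/\sqrt n$ for independent uniform bits $r_j\in\{0,1\}$. Both promises hold, and the two possible values of $\tr(A_j)$ differ by $\alpha\sqrt n\ge2\epsilon$. Fix $j$, the other bits, and the algorithm's randomness. If $A_j$ is never queried for one value of $r_j$, then the run is identical for the other value, and $t_j$ has error at least $\epsilon$ for one of the two. Hence $\delta\ge\frac12\Pr[A_j\text{ is never queried}]$. Summing over $j$ gives the claim.
\end{proof}

\subsection{Improved Moment Bound}

Problem \ref{prob:dyn} involves only Frobenius norms, so Lemma \ref{lem:key} was stated in those terms. A bound on the spectral norm is in fact enough.

\begin{claim}
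\label{claim:spectral}
The conclusion of Lemma \ref{lem:key} holds whenever $\|B\|_2\le1/4$.
\end{claim}

\begin{proof}
We repeat the induction, again with $B$ symmetric. It suffices to check that $\|B'\|_2\le1/4$ and $\|B'\|_F^2\le\|C\|_F^2+\|b\|^2$. Let $v\in\R^{n-1}$ be a unit vector and put $u=2b^Tv$, so that $v^TB'v=v^TCv+u^2/2\ge-1/4$. Evaluating the quadratic form of $B$ at $(u,v)$ gives
\[
au^2+u^2+v^TCv\le(u^2+1)/4 .
\]
Since $a\ge-1/4$, this implies $v^TCv+u^2/2\le1/4$. Thus $\|B'\|_2\le1/4$. Finally,
\[
\|B'\|_F^2-\|C\|_F^2=\tr\big((B'-C)(B'+C)\big)=2b^T(B'+C)b\le\|b\|^2.\qedhere
\]
\end{proof}

For $A\ne0$ and $t>0$, apply Claim \ref{claim:spectral} to $\pm\lambda A$ with $\lambda=\frac14\min\{t/\|A\|_F^2,\,1/\|A\|_2\}$. Markov's inequality then recovers the full Hanson--Wright inequality for sign vectors:
\[
\Pr\left[|g^TAg-\tr(A)|\ge t\right]\le2\exp\left(-\frac18\min\left\{\frac{t^2}{\|A\|_F^2},\frac{t}{\|A\|_2}\right\}\right).
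\]

\end{document}
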